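\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Stable self-similar blowup for the Okamoto--Sakajo--Wunsch equation from a single energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Elgindi, Ghoul and Masmoudi that the smooth self-similar solutions of the Okamoto--Sakajo--Wunsch equation with weak transport are stable. A weighted $L^2$ norm of the time derivative is a Lyapunov function, and it is equivalent to the weighted $H^1$ distance to the profile. The equation is therefore never differentiated in space. The same estimate constructs the solution.
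\end{abstract}

\section{Introduction}
In a three-dimensional ideal fluid, vorticity is carried and stretched by a velocity field which depends on it nonlocally. A one-dimensional equation with these features is
\begin{equation}\label{OSW}
\left\{\begin{array}{l}
\pd_t\omega+a\,u\,\pd_x\omega=2\omega\,\pd_xu,\\[2pt]
u=-\Lambda^{-1}\omega=-\int_0^xH\omega,
\end{array}\right.
\qquad H\omega(x)=\frac1\pi PV\int_\RR\frac{\omega(z)}{x-z}\,dz .
\end{equation}
Constantin, Lax and Majda \cite{CLM} solved the case $a=0$ in closed form and found singularities. The case $a=2$ is due to De Gregorio \cite{DG}, the case $a=-2$ was studied by C\'ordoba, C\'ordoba and Fontelos \cite{CCF}, and the full family is that of Okamoto, Sakajo and Wunsch \cite{OSW}.

For small $|a|$, Elgindi and Jeong \cite{EJ} constructed smooth self-similar solutions, and Elgindi, Ghoul and Masmoudi \cite{EGM} proved that they are stable. Chen, Hou and Huang \cite{CHH} obtained similar results independently. Profiles are now known for all $a\le2$ \cite{HQWW}, and Huang and Li \cite{HL} have shown that these are stable up to finitely many directions. Stable profiles near $a=3$ are constructed in \cite{HQS}, and Xu \cite{Xu} studies the spectrum of the linearized problem.

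The proofs in \cite{EGM,CHH} have two levels. A weighted $L^2$ estimate gives damping but does not control the nonlinear terms. One then differentiates the equation, estimates the commutators, and closes a bootstrap for a suitable combination of the two energies. Our purpose is to prove the main theorem of \cite{EGM} with the first level alone.

\subsection*{Main Theorem}
Write $D=y\pd_y$ and $Ag(y)=y^{-1}\Lambda^{-1}g(y)=\int_0^1Hg(\theta y)\,d\theta$. The function $(1-t)^{-1}F\big(x/(1-t)^{1+\gamma}\big)$ solves \eqref{OSW} if and only if $G(F)=0$, where
\[
G(w)=w+(1+\gamma-aAw)Dw+2wHw .
\]
For $a=\gamma=0$, a solution is $F_0=y/(1+y^2)$, with $HF_0=-1/(1+y^2)$. The only result on \eqref{OSW} that we quote is the existence of the profiles \cite{EJ}: for small $|a|$ there are $\gamma=\gamma(a)$ and an odd $F=F_a\in H^3(\RR)$ such that
\begin{equation}\label{EJ}
G(F)=0,\qquad \|F-F_0\|_{H^3}\le C|a|,\qquad \gamma=(\ln4-2)a+O(a^2).
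\end{equation}
As in \cite{EGM}, we normalize $F'(0)=1$. This takes a dilation by $1+O(a)$, which preserves \eqref{EJ}. Perturbations are measured by
\[
\EE(q)=\int_\RR\big(q^2+(Dq)^2\big)\phi\,dy,\qquad \phi=\frac{(1+y^2)^2}{y^4}.
\]

\begin{theorem}\label{main}
There are constants $a_0,\epsilon,C_0,C>0$ with the following property. Let $|a|\le a_0$ and
\[
\kappa=1+\min\{(\ln4-1)a,\,(2-\ln4)a\}-C_0|a|^{4/3}.
\]
Let $q_0$ be odd, with $q_0'(0)=Hq_0(0)=0$ and $\EE(q_0)<\epsilon$. Then \eqref{OSW} has a solution with $\omega(0)=F_a+q_0$ which blows up at a finite time $T$. It is unique in $L^\infty_{loc}([0,T);H^1)$, and
\begin{equation}\label{ansatz}
\omega(x,t)=\frac1{\lambda(t)}\big(F_a(y)+q(y,t)\big),\qquad y=\frac{\mu(t)\,x}{\lambda(t)^{1+\gamma}},
\end{equation}
where $\lambda(t)/(T-t)\to1$ and $\mu(t)\to\mu^*\in(0,\infty)$ as $t\to T$, and
\begin{equation}\label{rate}
\EE(q(t))\le C\,\EE(q_0)\,(T-t)^\kappa .
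\end{equation}
If $a<0$, so that $\gamma>0$, then $u(t)$ converges uniformly as $t\to T$, and
\begin{equation}\label{holder}
\sup_{t\in[0,T]}\|u(t)-u(0)\|_{C^\alpha(\RR)}<\infty,\qquad \alpha=1-\frac1{1+\gamma}.
\end{equation}
\end{theorem}

This is Theorem 1 of \cite{EGM}. Our wording differs in two places, where the original cannot be taken literally.

\begin{remark}
The rate in \cite{EGM} is stated as $(T-t)^{1-\delta}$ for every $\delta>0$. For $a\ge0$ this follows from \eqref{rate}, because $\kappa\ge1$. For $a<0$ we have $\kappa=1-\gamma-O(|a|^{4/3})$, which gives each $\delta>0$ once $|a|\le\delta$. Such a restriction is necessary. For fixed $a<0$, every exponent larger than $1-\gamma$ fails on a dense set of data (Proposition \ref{sharp}).
\end{remark}

\begin{remark}
Since $u(0)$ is Lipschitz, \eqref{holder} bounds $u(t)$ in $C^\alpha$ on every bounded interval, uniformly on $[0,T]$. It also bounds the $C^\alpha(\RR)$ norm, or seminorm, whenever that quantity is finite at $t=0$. This proviso cannot be dropped: the theorem allows $\omega(0)$ to have a small tail of order $|x|^{-3/4}$, and then $u(0)$ grows like $|x|^{1/4}$.
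\end{remark}

The second theorem of \cite{EGM}, on H\"older continuous profiles, is not considered here.

We now describe the proof. Put $h=-HF(0)$ and $w=F+q$. In a rescaled time $s$, equation \eqref{OSW} becomes
\begin{equation}\label{flow}
q_s+N(q)=0,\qquad N(q)=G(w)+b(q)(w-Dw),
\end{equation}
where the scalar
\begin{equation}\label{defb}
b(q)=\frac a{\pi h}\int_\RR\big(w'Aw-F'AF\big)\,dy
\end{equation}
is chosen to preserve $Hq(0)=0$. We use the norm $\|\cdot\|$ and the inner product $\ip\cdot\cdot$ of $L^2_\psi=L^2(\RR,\psi\,dy)$, where
\[
\psi=(1+y^{-2})(1+2y^{-2}),\qquad \phi\le\psi\le2\phi .
\]
The linearization $L_q=N'(q)$ is coercive in this norm for all small $q$. Since \eqref{flow} is autonomous, $q_s$ solves the linear equation $\pd_sq_s+L_qq_s=0$, so $\|q_s\|$ decays exponentially. On the other hand, the coefficient of $Dq$ in \eqref{flow} is close to $1$, and one can solve for $Dq$. This gives
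\[
\|q_s\|^2=\|N(q)\|^2\approx\EE(q),
\]
and stability follows. No commutators, weighted bounds on $F''$, or separate nonlinear energy estimates are needed.

The weight $\phi$ and the cancellation behind the coercivity come from \cite{EGM,CHH}, and the normalization at the origin is that of \cite{EGM}. We reprove what we use. Decay of the time derivative along a monotone flow is a basic idea of nonlinear semigroup theory \cite{Kato,Komura}, as is regularization by a resolvent. For \eqref{OSW}, time derivatives were estimated in \cite{CHH,Chen} to prove convergence to a profile, after the $H^1$ estimate had been closed. The observation here is that such an estimate can replace the $H^1$ estimate. Gaining damping by multiplying the weight by a bounded decreasing factor is also a known device; see for instance \cite{HL}.

\subsection*{Organization of the paper}
Section \ref{sec:coer} treats $L_q$, and Section \ref{sec:mod} derives \eqref{flow}. Section \ref{sec:energy} contains the energy estimate, which also yields existence. In Section \ref{sec:proof} we return to the original variables. The Appendix contains two elementary lemmas and the example limiting the rate. Unless stated otherwise, constants are independent of $a$, and $|a|$ is small.

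\section{Coercivity}\label{sec:coer}
When $g/y\in L^1$, we write $\ell(g)=-\frac1\pi\int_\RR g/y$, which is $Hg(0)$. Set
\[
Z=\{f\in L^2_\psi:\ f\text{ odd},\ \ell(f)=0\},\qquad X=\{f\in Z:\ Df\in L^2_\psi\},
\]
and, for any function $g$,
\[
\|g\|_X^2=\|g\|^2+\|Dg\|^2\approx\EE(g),\qquad \|g\|_Y=\|g\|_{H^1}+\|Dg\|_{L^2}.
\]
If $\|g\|_X<\infty$, then $|g(y)|\le|y|^{3/2}\|g\|_X$ and $\|g\|_Y\lesssim\|g\|_X$. In particular $g'(0)=0$, and the perturbations in Theorem \ref{main} form an open neighborhood of $0$ in $X$.

The space $Y$ of functions with $\|g\|_Y<\infty$ is an algebra embedded in $L^\infty$. Integrating $g'$ from $0$ or from infinity gives
\begin{equation}\label{point}
|g(y)-g(0)|\le|y|^{1/2}\|g\|_Y,\qquad |g(y)|\le|y|^{-1/2}\|g\|_Y .
\end{equation}
The operator $H$ is bounded on $Y$ because it commutes with translations and dilations. So is $A$, by Minkowski's inequality. Lemmas \ref{identities} and \ref{profile} in the Appendix show that, for $f\in Z$,
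\begin{equation}\label{hilb}
\|Hf\|=\|f\|,\qquad \ip{F_0Hf}f=0,\qquad \|Af\|+\|Af\|_{L^\infty}\lesssim\|f\|,
\end{equation}
and that
\begin{equation}\label{prof}
\|F-F_0\|_X\lesssim|a|,\qquad \|F\|_Y+\|DF\|_{L^\infty}+\|F-DF\|\lesssim1,\qquad (2-a)h=2+\gamma .
\end{equation}
Since $G(F)=0$, we have
\[
N(q)=q+(1+\gamma-aAw)Dq+2qHw+2FHq-aAq\,DF+b(q)(w-Dw).
\]
Thus $N:X\to L^2_\psi$ is a finite sum of bounded multilinear terms. It is smooth, and $N(0)=0$.

\begin{proposition}\label{coercivity}
If $C_0$ is large enough, then for $q,f\in X$ with $\|q\|_X\le1$,
\begin{align}
\ip{L_qf}f&\ge\Big(\frac\kappa2-C\|q\|_X\Big)\|f\|^2,\label{coer}\\
\|L_qf-Df\|&\le\frac12\|Df\|+C\|f\|.\label{ell}
\end{align}
\end{proposition}

\begin{proof}
We have $L_qf=VDf+Pf+Kf$, where
\begin{gather*}
V=1+\gamma-b-aAw,\qquad P=1+b+2Hw,\\
Kf=2wHf-aAf\,Dw+\beta(w-Dw),\qquad
\beta=b'(q)f=\frac a{\pi h}\int_\RR\big(w'Af-f(Aw)'\big).
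\end{gather*}
Here $|\beta|\lesssim|a|\|f\|$, and hence $|b(q)|\lesssim|a|\|q\|$. It follows that $|V-1|\lesssim|a|$ and $|P|\lesssim1$. Put $p=w-F_0$ and $r=|a|+\|q\|_X$, so that $\|p\|_X\lesssim r$, and write
\begin{equation}\label{split}
Kf=2F_0Hf+\big[2pHf-aAf\,DF_0\big]+\beta(F_0-DF_0)+\big[\beta(p-Dp)-aAf\,Dp\big].
\end{equation}
By \eqref{hilb}, $\|Kf\|\lesssim\|f\|$. This proves \eqref{ell}.

For \eqref{coer} we keep track of where the errors are located, using
\[
\rho=\frac1{y^2\psi}=\frac{y^2}{(1+y^2)(2+y^2)}\le1,\qquad \rho^{1/4}\approx\min\{|y|^{1/2},|y|^{-1/2}\}.
\]
(For the cruder exponent $\kappa=1-C|a|$, it is enough to bound every error below by $Cr\|f\|^2$.)

\emph{The nonlocal part.} We pair the four terms of \eqref{split} with $f$. The first gives zero. In the second, $|p|+|aDF_0|\lesssim r\rho^{1/4}$ by \eqref{point}. For the third,
\[
(F_0-DF_0)\psi=\frac2y+\frac2{y(1+y^2)}
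\]
and $\ell(f)=0$, so $|\ip{F_0-DF_0}f|\lesssim\|f/y\|_{L^2}=\|\rho^{1/2}f\|$. The fourth has norm $O(|a|r\|f\|)$. Therefore
\begin{equation}\label{nonlocal}
|\ip{Kf}f|\lesssim|a|\,\|f\|\,\|\rho^{1/4}f\|+(a^2+\|q\|_X)\|f\|^2 .
\end{equation}

\emph{The local part.} Let $m=-\frac{D\psi}{2\psi}=\frac1{1+y^2}+\frac2{2+y^2}$. Integration by parts gives
\[
\ip{VDf+Pf}f=\ip{\Theta f}f,\qquad \Theta=P-\tfrac12(yV)'+mV .
\]
There are no boundary terms, because $\psi f^2\in L^1$ forces $y\psi f^2\to0$ along sequences tending to $0$ and to infinity. Since $(yAw)'=Hw$ and $2HF_0+m=\rho$,
\[
\Theta=\frac{1-\gamma}2+\rho+e+O(\|q\|_X),\qquad e=2H(F-F_0)+\frac a2HF+m(\gamma-aAF).
\]
By \eqref{prof}, $\|e\|_Y\lesssim|a|$ and
\[
e(0)=2(1-h)-\frac{ah}2+2(\gamma+ah)=\gamma+\frac{ah}2 .
\]
We apply to $e$ the first bound of \eqref{point} for $|y|\le1$ and the second for $|y|\ge1$, and obtain
\begin{equation}\label{local}
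\Theta\ge\frac{\kappa_*}2+\rho-C|a|\rho^{1/4}-C\|q\|_X,\qquad \kappa_*=1+\min\{\gamma+ah,\,-\gamma\}.
\end{equation}

Together, \eqref{nonlocal} and \eqref{local} give
\[
\ip{L_qf}f\ge\Big(\frac{\kappa_*}2-Ca^2-C\|q\|_X\Big)\|f\|^2+\|\rho^{1/2}f\|^2-C|a|\,\|f\|\,\|\rho^{1/4}f\| .
\]
By the Cauchy--Schwarz and Young inequalities,
\[
C|a|\,\|f\|\,\|\rho^{1/4}f\|\le C|a|\,\|f\|^{3/2}\|\rho^{1/2}f\|^{1/2}\le\|\rho^{1/2}f\|^2+C'|a|^{4/3}\|f\|^2 .
\]
Finally, $\kappa_*=\kappa+C_0|a|^{4/3}+O(a^2)$ by \eqref{EJ} and $h=1+O(a)$. This proves \eqref{coer}.
\end{proof}

We now fix $C_0$, and take $a_0$ so small that $|\kappa-1|\le\frac14$, with $\kappa\ge1$ for $a\ge0$. Let $B=\{q\in X:\|q\|_X\le r_0\}$, where $r_0$ is a small universal constant. Integrating \eqref{coer} and \eqref{ell} along segments in $B$ gives
\begin{equation}\label{mono}
\ip{N(q)-N(\tilde q)}{q-\tilde q}\ge\tfrac14\|q-\tilde q\|^2,\qquad \|N(q)-Dq\|\le\tfrac12\|Dq\|+C\|q\| .
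\end{equation}
The first inequality with $\tilde q=0$ shows that $\|q\|\le4\|N(q)\|$. The second then yields
\begin{equation}\label{equiv}
\|N(q)\|\approx\|q\|_X\qquad\text{for }q\in B .
\end{equation}

\section{The modulation law}\label{sec:mod}
The parameters $\lambda$ and $\mu$ do not appear in \eqref{flow}. They are recovered from its solution by integration.

\begin{proposition}\label{law}
The map $N$ sends $X$ into $Z$. If $q$ solves \eqref{flow} and
\begin{equation}\label{param}
\frac{\lambda_s}\lambda=-1-b(q),\qquad \frac{\mu_s}\mu=-(2+\gamma)b(q),\qquad \frac{dt}{ds}=\lambda,
\end{equation}
then \eqref{ansatz} solves \eqref{OSW}.
\end{proposition}

\begin{proof}
We know that $N(q)$ is odd and lies in $L^2_\psi$. We have $\ell(w)=-h$ and $\ell(Dw)=0$, and Lemma \ref{identities} gives $\ell(2wHw)=h^2$. Hence
\[
\ell(G(w))=h^2-h+\frac a\pi\int_\RR w'Aw .
\]
Subtracting the same identity for $F$, we find $\ell(G(w))=h\,b(q)$. Thus $\ell(N(q))=0$.

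By \eqref{param}, $\pd_s\log(\mu/\lambda^{1+\gamma})=1+\gamma-b$. The chain rule now gives
\begin{align*}
\lambda^2(\omega_t+au\omega_x-2\omega u_x)&=w_s+(1+b)w+(1+\gamma-b-aAw)Dw+2wHw\\
&=q_s+N(q).\qedhere
\end{align*}
\end{proof}

\section{The Energy Estimate}\label{sec:energy}
We carry out the argument of the introduction on a regularized equation, which is an ODE in $X$. In this way no local existence theory is required.

\begin{proposition}\label{decay}
If $q_0\in X$ and $\|q_0\|_X$ is below a universal constant, then \eqref{flow} has a solution $q:[0,\infty)\to B$ with $q(0)=q_0$. It is Lipschitz with values in $Z$, and
\[
\|q(s)\|_X^2\lesssim e^{-\kappa s}\|q_0\|_X^2 .
\]
\end{proposition}

\begin{proof}
For small $\tau>0$, consider
\begin{equation}\label{reg}
(1+\tau D)q_s+N(q)=0,\qquad q(0)=q_0 .
\end{equation}
Dilations preserve $Z$, so by \eqref{dil} the operator
\[
(1+\tau D)^{-1}g=\int_0^\infty e^{-\xi}g(e^{-\tau\xi}y)\,d\xi
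\]
has norm at most $2$ on $Z$. It is then bounded from $Z$ to $X$. Hence \eqref{reg} is an ODE in $X$, with a vector field that is bounded and Lipschitz on $B$.

Let $v=q_s$ and $n=N(q)=-(v+\tau Dv)$, so that $n_s=L_qv$. By \eqref{ell}, $\ip{L_qv}{Dv}\ge\frac14\|Dv\|^2-C\|v\|^2$. As long as $q\in B$, we therefore have
\[
-\frac12\frac d{ds}\|n\|^2=\ip{L_qv}{v+\tau Dv}\ge\Big(\frac\kappa2-C\|q\|_X-C\tau\Big)\|v\|^2+\frac\tau4\|Dv\|^2 .
\]
Also $\ip{Dv}v=\ip{(m-\frac12)v}v\le\frac32\|v\|^2$, so $\|n\|^2\le(1+3\tau)\|v\|^2+\tau^2\|Dv\|^2$. For $r_0$ and $\tau$ small it follows that
\begin{equation}\label{lyap}
\frac d{ds}\|n\|^2\le-\big(\kappa-C\|q\|_X-C\tau\big)\|n\|^2\le-\frac12\|n\|^2 .
\end{equation}
By \eqref{equiv}, $\|q(s)\|_X\le Ce^{-s/4}\|q_0\|_X$. If $C\|q_0\|_X<r_0$, the solution never reaches the boundary of $B$, and so it is global. Moreover $\int_0^\infty\|q\|_X\,ds\lesssim1$, and the first inequality in \eqref{lyap} gives
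\begin{equation}\label{unif}
\|v(s)\|^2+\|q(s)\|_X^2\lesssim\|n(s)\|^2\lesssim e^{-(\kappa-C\tau)s}\|q_0\|_X^2 .
\end{equation}

It remains to let $\tau\to0$. Denote the solution by $q^\tau$, and put $f=q^\tau-q^\sigma$. By \eqref{mono}, an integration by parts and \eqref{unif},
\[
\frac12\frac d{ds}\|f\|^2\le-\ip{D(\tau v^\tau-\sigma v^\sigma)}f\lesssim\|\tau v^\tau-\sigma v^\sigma\|\,\|f\|_X\lesssim\tau+\sigma .
\]
So $q^\tau$ converges in $Z$, locally uniformly in $s$, to a Lipschitz function $q$. For each $s$ it also converges weakly in $X$, and \eqref{unif} gives the stated bound. In $N(q^\tau)$, the factor $Dq^\tau$ occurs linearly, while $q^\tau$, $Hq^\tau$ and $Aq^\tau$ converge strongly in $L^2$, and $b(q^\tau)\to b(q)$. We may therefore pass to the limit in \eqref{reg} in the sense of distributions.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}
\emph{Blowup.} Take $q$ from Proposition \ref{decay}, and solve \eqref{param} with $\lambda=\mu=1$ and $t=0$ at $s=0$. By Proposition \ref{law}, \eqref{ansatz} solves \eqref{OSW}. The function $b(q(s))$ is continuous and $O(e^{-s/4})$. Hence $\mu\approx1$ has a positive limit, and $\lambda\approx e^{-s}$. It follows that $T=\int_0^\infty\lambda\,ds$ is finite and $T-t\approx e^{-s}$, which gives \eqref{rate}. Since $d\lambda/dt=-1-b\to-1$, we get $\lambda/(T-t)\to1$. In particular $(T-t)\|\omega(t)\|_{L^\infty}\to\|F\|_{L^\infty}$.

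\emph{Uniqueness.} Let $\tilde\omega\in L^\infty_{loc}([0,T);H^1)$ be a solution with the same data, and let $\tilde u$ be its velocity. The difference $f=\tilde\omega-\omega$ satisfies
\[
f_t+a\tilde uf_x=a\,\omega_x\Lambda^{-1}f-2fH\tilde\omega-2\omega Hf .
\]
We have $|\Lambda^{-1}f|\le|x|^{1/2}\|f\|_{L^2}$ and $\||x|^{1/2}\omega_x\|_{L^2}\le\|\omega\|_Y$. So the right side is $O(\|f\|_{L^2})$ in $L^2$, locally uniformly in time. As $\tilde u$ is Lipschitz, the $L^2$ estimate for transport equations and Gronwall's lemma give $f=0$.

\emph{The H\"older bound.} Let $a<0$; constants may now depend on $a$. The Hilbert transform of $\mathbf 1_{[0,y]}$ is $\frac1\pi\log|\frac z{z-y}|$. For odd $g\in L^2$ this gives
\[
|\Lambda^{-1}g(y)|=\frac1\pi\bigg|\int_0^\infty g(z)\log\Big|\frac{z-y}{z+y}\Big|\,dz\bigg|\lesssim\big\||z|^{1/2}g\big\|_{L^2},
\]
because $\int_0^\infty\log^2|\frac{z-y}{z+y}|\,\frac{dz}z$ is finite and independent of $y\ne0$. By \eqref{OSW}, $\omega_t=\lambda^{-2}g(y)$ with $g=aAw\,Dw-2wHw$. Applying \eqref{point} to $Aw$ and $Hw$, we see that $\||y|^{1/2}g\|_{L^2}\lesssim\|w\|_Y^2\lesssim1$. Since $u_t=-\lambda^{\gamma-1}\mu^{-1}\Lambda^{-1}g(y)$ and $u_x=-\lambda^{-1}Hw(y)$,
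\[
\|u_t\|_{L^\infty}\lesssim(T-t)^{\gamma-1},\qquad \|u_x\|_{L^\infty}\lesssim(T-t)^{-1}.
\]
The first bound is integrable in time. So $u(t)-u(0)$ is uniformly bounded, and it converges uniformly as $t\to T$. If $0<d=|x-x'|\le T^{1+\gamma}$, put $t'=\min\{t,\,T-d^{1/(1+\gamma)}\}$. Then
\[
|u(x,t)-u(x',t)|\lesssim\frac d{T-t'}+\int_{t'}^t(T-\xi)^{\gamma-1}d\xi\lesssim d^{\gamma/(1+\gamma)}=d^\alpha .
\]
For larger $d$ we use the boundedness of $u(t)-u(0)$. This proves \eqref{holder}. \qed

\section{Appendix}
\subsection*{Weighted Identities}
The first two identities in \eqref{hilb} appear in \cite{EGM} with the weight $\phi$. The following proof needs no smoothness.

\begin{lemma}\label{identities}
If $g,\,g/y\in L^2$, then $Hg=\ell(g)+yH(g/y)$ and $\ell(2gHg)=\ell(g)^2$. Moreover, \eqref{hilb} holds for all $f\in Z$.
\end{lemma}

\begin{proof}
The hypothesis implies $g/y\in L^1$, and the first identity follows from $\frac1{y-z}=-\frac1z+\frac y{z(y-z)}$. Multiply it by $g/y$ and integrate. Since $H$ is antisymmetric,
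\[
\int\frac{gHg}y=-\pi\ell(g)^2+\int gH(g/y)=-\pi\ell(g)^2-\int\frac{gHg}y ,
\]
which is the second identity.

For $f\in Z$ we may take $g=f$ and $g=f/y$. In both cases $\ell(g)=0$, the second time by parity. Thus $Hf/y^k=H(f/y^k)$ for $k=0,1,2$, and
\[
\int\frac{fHf}y=\int\frac{fHf}{y^3}=0 .
\]
Since $\psi=1+3y^{-2}+2y^{-4}$ and $F_0\psi=y^{-1}+2y^{-3}$, we obtain $\|Hf\|=\|f\|$ and $\ip{F_0Hf}f=0$. As $\psi$ decreases in $|y|$,
\begin{equation}\label{dil}
\|g(\theta\,\cdot)\|\le\theta^{-1/2}\|g\|\qquad\text{for }g\in L^2_\psi,\quad 0<\theta\le1,
\end{equation}
and so $\|Af\|\le2\|Hf\|$. Finally, $|Af(y)|\le\int_\RR|Hf(z)|\,\frac{dz}{|z|}\lesssim\|Hf\|$.
\end{proof}

\subsection*{Bounds on the Profile}
\begin{lemma}\label{profile}
The profile $F$ satisfies \eqref{prof}.
\end{lemma}

\begin{proof}
The equation $G(F)=0$ reads
\begin{equation}\label{ode}
DF=-MF,\qquad M=\frac{1+2HF}{1+\gamma-aAF}.
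\end{equation}
Dividing by $y$ and letting $y\to0$ gives $M(0)=-1$, that is, $(2-a)h=2+\gamma$. By \eqref{EJ}, $M=1+2HF_0+O(a)$ uniformly. Hence $DF$ is bounded, and $p=F-F_0$ satisfies $\|p\|_Y\lesssim|a|$. Since $p(0)=p'(0)=0$ and $\|p''\|_{L^\infty}\lesssim|a|$, we also have $|p|+|Dp|\lesssim|a|y^2$. Together these give $\|p\|_X\lesssim|a|$. The remaining bounds follow because $F_0\in Y$ and $F_0-DF_0=2y^3/(1+y^2)^2\in L^2_\psi$.
\end{proof}

\subsection*{The Rate for Negative $a$}
The next statement is not used in the proof of Theorem \ref{main}.

\begin{proposition}\label{sharp}
Let $a<0$. Among the perturbations in Theorem \ref{main}, those for which $F+q_0$ has compact support are dense in the norm of $X$. For each of them, and for any decomposition \eqref{ansatz} with $\lambda\approx T-t$ and $\mu\approx1$, there is $c>0$ such that $\EE(q(t))\ge c\,(T-t)^{1-\gamma}$ for $t$ near $T$.
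\end{proposition}

\begin{proof}
Multiplying $F+q_0\in Y$ by an even cutoff $\chi(y/R)$ changes it by $o(1)$ in the norm $\|\cdot\|_X$ as $R\to\infty$. A small multiple of a fixed odd function in $C_c^\infty(\RR\setminus\{0\})$ then restores $\ell(q_0)=0$. This proves density.

The support of $\omega$ is carried by the field $au$, and \eqref{holder} gives $|u|\le C_a(1+|x|)$ up to time $T$. So the support stays in a fixed interval $[-R,R]$, and $q=-F$ for $y\ge R\mu\lambda^{-1-\gamma}$. By \eqref{ode} and \eqref{point}, $F$ is positive on $(0,\infty)$, and $D\log F=-\frac1{1+\gamma}+O(y^{-1/2})$. Thus $F\approx y^{-1/(1+\gamma)}$ for $y\ge1$, and
\[
\EE(q(t))\ge\int_{R\mu\lambda^{-1-\gamma}}^\infty F^2\,dy\ge c\,(T-t)^{1-\gamma}.\qedhere
\]
\end{proof}

\end{document}
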